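\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\e}{\epsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cN}{\mathcal{N}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Energy on algebraic surfaces by linear algebra]{A linear algebra proof of the near diagonal energy bound on algebraic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jing and Wu proved that a finite set $X$ on an irreducible algebraic surface of degree at least two in $\R^3$ has additive energy $O_\e((\#X)^{2+\e})$, up to a factor measuring its concentration on lines.
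We give a short proof of their theorem that uses no polynomial partitioning and no topology of real varieties.
The main tools are Hadamard's inequality and the trace bound for the rank of a symmetric matrix.
\end{abstract}

\maketitle

\section{Introduction}

The difference function and the additive energy of a finite set $X\subset\R^n$ are
\[
    d_X(t)=\#\bigl(X\cap(X-t)\bigr),\qquad E(X)=\sum_t d_X(t)^2.
\]
Thus $E(X)$ counts the solutions of $a+b=c+d$ in $X$.
Let $Z(P)$ be the real zero set of a polynomial $P$.
We give a new proof of the following theorem.

\begin{theorem}[Jing--Wu \cite{JW}]
\label{main-thm}
Suppose that $F\in\R[x_1,x_2,x_3]$ is irreducible over $\R$ and has degree $m\geq2$.
For finite $X\subset Z(F)$, put
\[
    \Lambda_F(X)=\max\Big\{1,\ \sup_{\ell\subset Z(F)}\#(X\cap\ell)\Big\},
\]
where $\ell$ ranges over affine lines.
Then, for every $\e>0$,
\[
    E(X)\ll_{m,\e}\Lambda_F(X)(\#X)^{2+\e}.
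\]
\end{theorem}

Bourgain and Demeter \cite{BD} deduced the case of the paraboloid from a theorem of Pach and Sharir \cite{PS}, and asked about the sphere.
For the sphere, Mudgal \cite{Mud} obtained the exponent $2+2/9+\e$, and Theorem \ref{main-thm} settled the question.
Hu \cite{Hu} then extended the method of \cite{JW} to varieties of higher dimension, recovering Theorem \ref{main-thm} as a special case.

Both of these proofs depend on three outside results: polynomial partitioning \cite{GK}, which rests on the Borsuk--Ulam theorem; the Barone--Basu bound \cite{BB} on connected components of semialgebraic sets; and B\'ezout's theorem for space curves.
The proof below needs none of the three.
It constructs no cells, and from algebraic geometry it takes only the resultant and B\'ezout's inequality in the plane.
For this reason it also works over $\mathbb C$ (Remark \ref{complex-rem}).

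\subsection{Outline of the proof}

A generic projection turns $X$ into a planar set $A$ of $N$ points such that $A\cap(A-t)$ lies on a curve of bounded degree for all $t$ outside one line.
Send each point of $A$ to its vector of monomials of degree at most $D$, in a space of dimension about $D^2$, and remove bases from these vectors for as long as possible.
The leftover points lie on a curve and are easy to handle.
Call two of the removed points \emph{close} if, after a suitable linear map, their vectors make a small angle.
The proof rests on two observations.
\begin{enumerate}
    \item The linear map can be chosen so that each point is close to only $O(N/D^2)$ others.
    This comes from Hadamard's inequality.
    \item On a curve of bounded degree the vectors span only $O(D)$ dimensions, so a proportion of at least about $1/D$ of the pairs on the curve are close.
    This comes from the trace bound for the rank.
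\end{enumerate}
The energy counts parallelograms.
Using (2) once for each pair of opposite sides, we pass to parallelograms whose adjacent vertices are close, at a cost of about $D^2$.
Each of these lies in one of about $D^2$ small balls, which by (1) have $O(N/D^2)$ points each.
Induction on $N$ finishes the proof.

\smallskip

The idea of using the difference curves twice, and the shape of the resulting recurrence, are due to Jing and Wu.
Our contribution is to drive that recurrence by (1) and (2).
The linear algebra involved is known.
Lemma \ref{spread-lem} is a weak form of the theorem of Barthe \cite{Bar} and Forster \cite{For} on radial isotropic position.
Lemma \ref{rank-lem}, and the device of applying it to entrywise powers of a matrix, are standard; see Alon \cite{Alo}.
Rescaling and rank arguments have been applied to Sylvester--Gallai problems and locally correctable codes in \cite{BDWY,DSW,DH}.
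Generic projection, and the use of \eqref{union} to treat a curve one component at a time, also appear in \cite{Hu}.

\bigskip

\noindent{\bf Notation.}
The constant implied by $\ll$ depends only on the subscripts shown.
A \emph{curve of degree at most $D$} is the zero set in $\R^2$ of a nonzero polynomial of degree at most $D$.
Norms and inner products are Euclidean.

\section{Preliminary results}

\subsection{Algebraic inputs}

We quote two textbook facts; see \cite[Chapters 3 and 8]{CLO}.
Let $\pi(x_1,x_2,x_3)=(x_1,x_2)$.

\begin{theorem}
\label{bezout}
Let $P,Q$ be coprime real polynomials, both of degree $m\geq1$.
\begin{enumerate}
    \item[(a)] If $P,Q\in\R[x_1,x_2]$, then $\#(Z(P)\cap Z(Q))\leq m^2$.
    \item[(b)] If $P,Q\in\R[x_1,x_2,x_3]$ both contain the monomial $x_3^m$, then $\pi(Z(P)\cap Z(Q))$ lies on a curve of degree at most $m^2$, namely the zero set of their resultant with respect to $x_3$.
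\end{enumerate}
\end{theorem}

Let $\cP_k$ be the space of polynomials on $\R^2$ of degree at most $k$, and let $h_k(B)$ be the dimension of its restriction to a set $B\subset\R^2$.
Then
\begin{equation}
\label{dimension}
    h_k(B)\leq
    \begin{cases}
        (k+1)^2 & \text{for every } B,\\
        \Delta(k+1) & \text{if $B$ lies on a curve of degree at most $\Delta$.}
    \end{cases}
\end{equation}
Indeed, if the curve is $Z(q)$, then $q\cP_{k-\Delta}\subset\cP_k$ vanishes on $B$, and counting monomials gives $\dim\cP_k-\dim\cP_{k-\Delta}\leq\Delta(k+1)$.

\subsection{Technical lemmas}

The first two lemmas are the source of observations (1) and (2).

\begin{lemma}
\label{spread-lem}
Let $v_1,\dots,v_{Mr}$ be a list formed from $M\geq1$ bases of $\R^r$.
There is $S\in\mathrm{GL}_r(\R)$ such that, for every line through the origin, at most $6M$ of the vectors $Sv_i$ make an angle of at most $45^\circ$ with it.
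\end{lemma}

\begin{proof}
By Hadamard's inequality, applied to each basis, the function
\[
    \Phi(S)=|\det S|^{-M}\prod_i|Sv_i|
\]
has a positive infimum on $\mathrm{GL}_r(\R)$.
Choose $S$ with $\Phi(S)\leq2\inf\Phi$.
Suppose that $k$ of the vectors $Sv_i$ are within $45^\circ$ of a line $\ell$.
Let $H$ be multiplication by $1/2$ on $\ell$ and the identity on $\ell^\perp$.
Then $\det H=1/2$, no vector is lengthened by $H$, and the lengths of those $k$ vectors are multiplied by at most $\sqrt{5/8}<2^{-1/3}$.
Hence
\[
    \frac12\leq\frac{\Phi(HS)}{\Phi(S)}\leq2^{M-k/3},
\]
so $k\leq3(M+1)\leq6M$.
\end{proof}

\begin{lemma}
\label{rank-lem}
Let $G$ be a symmetric $k\times k$ matrix of rank at most $h$, with entries in $[-1,1]$ and ones on the diagonal.
Then at least $k^2/(2h)$ entries satisfy $G_{ij}^2>1/(2h)$.
\end{lemma}

\begin{proof}
Cauchy--Schwarz for the nonzero eigenvalues gives
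\[
    \sum_{i,j}G_{ij}^2=\tr(G^2)\geq(\tr G)^2/h=k^2/h.
\]
The terms of size at most $1/(2h)$ contribute at most $k^2/(2h)$, and every other term is at most $1$.
\end{proof}

The next lemma is the only place where irreducibility enters.

\begin{lemma}
\label{translate-lem}
Let $P\in\R[x_1,\dots,x_n]$ be irreducible, with $\deg P\geq2$ and $Z(P)\neq\varnothing$.
Then the subspace $\cT_P=\{t\in\R^n:t\cdot\nabla P\equiv0\}$ has dimension at most $n-2$, and $P(x)$, $P(x+t)$ are coprime whenever $t\notin\cT_P$.
\end{lemma}

\begin{proof}
The set $Z(P)$ contains a coset of $\cT_P$.
It contains no affine hyperplane, since the equation of the hyperplane would divide $P$.
So $\dim\cT_P\leq n-2$.
If the irreducible polynomials $P(x)$ and $P(x+t)$ share a factor, then they are proportional, and hence equal because their top degree parts agree.
For each $x$ the polynomial $s\mapsto P(x+st)$ is then periodic, so it is constant, and $t\in\cT_P$.
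\end{proof}

Recall that $E(X)^{1/4}$ is the $L^4$ norm of the Fourier transform of $1_X$, computed in any group isomorphic to $\mathbb Z^j$ that contains $X$.
Since $E$ is monotone under inclusion, the triangle inequality gives
\begin{equation}
\label{union}
    E(X_1\cup\dots\cup X_k)\leq k^4\max_iE(X_i).
\end{equation}

\begin{corollary}
\label{curve-cor}
Let $W$ be a set of at most $N$ points on a curve of degree at most $D$, with at most $\Lambda$ points on any line, where $\Lambda\geq1$.
Then $E(W)\leq2D^6\Lambda N^2$.
\end{corollary}

\begin{proof}
We can write $W$ as a union of at most $D$ nonempty sets $B=W\cap Z(q)$, with $q$ irreducible of degree at most $D$.
Let $t\neq0$.
If $\deg q=1$, then $d_B(t)\leq\#B\leq\Lambda$.
Otherwise $d_B(t)\leq D^2$, by Lemma \ref{translate-lem} with $n=2$ and Theorem \ref{bezout}(a).
In both cases $E(B)\leq N^2+D^2\Lambda\sum_td_B(t)\leq2D^2\Lambda N^2$.
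Now use \eqref{union}.
\end{proof}

\section{Proof of the main theorem}

We deduce Theorem \ref{main-thm} from a statement about planar sets.

\begin{proposition}
\label{main-prop}
Let $A\subset\R^2$ be finite, let $T$ be a line through the origin, and let $\Lambda,\Delta$ be positive integers.
Assume that
\begin{enumerate}
    \item[(i)] every line contains at most $\Lambda$ points of $A$;
    \item[(ii)] for every $t\notin T$, the set $A\cap(A-t)$ lies on a curve of degree at most $\Delta$.
\end{enumerate}
Then $E(A)\ll_{\Delta,\e}\Lambda(\#A)^{2+\e}$ for every $\e>0$.
\end{proposition}

\begin{proof}[Deduction of Theorem \ref{main-thm}]
Assume $X\neq\varnothing$.
Choose a vector that is not a zero of the top degree part of $F$ and is not in the span of any two elements of $X-X$.
After a linear change of coordinates, this vector is $(0,0,1)$.
Then $F$ contains the monomial $x_3^m$, and $\pi$ is injective on each of those spans.
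In particular, $\pi$ is injective on $X-X$ and keeps noncollinear triples of $X$ noncollinear.
So $A=\pi(X)$ has $\#A=\#X$ and $E(A)=E(X)$.
A line not contained in $Z(F)$ meets it in at most $m$ points, so (i) holds with $\Lambda=m\Lambda_F(X)$.

By Lemma \ref{translate-lem}, some line $T$ through the origin contains $\pi(\cT_F)$.
Let $t\notin T$ with $A\cap(A-t)\neq\varnothing$.
Then $t=\pi(\tau)$ for a unique $\tau\in X-X$, and
\[
    A\cap(A-t)=\pi\bigl(X\cap(X-\tau)\bigr).
\]
The polynomials $F(x)$ and $F(x+\tau)$ vanish on $X\cap(X-\tau)$, and they are coprime because $\tau\notin\cT_F$.
Theorem \ref{bezout}(b) gives (ii) with $\Delta=m^2$, and the proposition applies.
\end{proof}

\begin{proof}[Proof of Proposition \ref{main-prop}]
Write $N=\#A$.
For a positive integer $L$, put
\[
    D=\lceil L^{3/\e}\rceil,\qquad R=2LD+1.
\]
Then $R$ grows polynomially in $L$, and $R^4D^{-4-2\e}\leq81L^{-2}$.
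We may therefore fix $L=L(\Delta,\e)$ so large that
\begin{equation}
\label{parameters}
    (\cos15^\circ)^{2L}\leq\frac1{2R^2},
    \qquad
    128\Delta^2R^4\Big(\frac{12}{D^2}\Big)^{2+\e}\leq\frac12.
\end{equation}

\medskip

\noindent{\bf Step 1: a distance with small balls.}

Let $r=\binom{D+2}{2}\geq D^2/2$, and let $v(a)\in\R^r$ list the monomials of degree at most $D$ evaluated at $a\in\R^2$.
Repeatedly remove from $A$ a set of $r$ points whose vectors $v(a)$ form a basis, until none is left to remove.
Let $Y$ be the set of removed points, and let $W=A\setminus Y$.
The vectors $v(a)$, $a\in W$, lie in a hyperplane through the origin.
This says that $W$ lies on a curve of degree at most $D$, so Corollary \ref{curve-cor} gives
\begin{equation}
\label{W-esti}
    E(W)\leq2D^6\Lambda N^2.
\end{equation}

In estimating $E(Y)$ we may assume $Y\neq\varnothing$.
At most $2N/D^2$ bases were removed.
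Apply Lemma \ref{spread-lem} to them, and for $a,b\in Y$ define
\[
    u_a=\frac{Sv(a)}{|Sv(a)|},\qquad \rho(a,b)=\arccos|\langle u_a,u_b\rangle|.
\]
As the angle between two lines, $\rho$ satisfies the triangle inequality.
By the choice of $S$, for every $p\in Y$ the ball $Y_p=\{a\in Y:\rho(a,p)\leq45^\circ\}$ satisfies
\begin{equation}
\label{ball-size}
    \#Y_p\leq12N/D^2.
\end{equation}
We call $a$ and $b$ \emph{close}, and write $a\sim b$, if $\rho(a,b)\leq15^\circ$.

\medskip

\noindent{\bf Step 2: low rank forces close pairs.}

We claim that, for every $t\in\R^2$ and every $B\subset Y\cap(Y-t)$,
\begin{equation}
\label{close-pairs}
    (\#B)^2\leq2h_{2LD}(B)\cdot\#\{(a,c)\in B^2:a\sim c,\ a+t\sim c+t\}.
\end{equation}
Assume $B\neq\varnothing$, and consider the symmetric matrix
\[
    G_{ac}=\langle u_a,u_c\rangle^L\langle u_{a+t},u_{c+t}\rangle^L,\qquad a,c\in B.
\]
Its entries lie in $[-1,1]$, and its diagonal entries are $1$.
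Multiplying each column $c$ by $|Sv(c)|^L|Sv(c+t)|^L$ preserves the rank and turns row $a$ into
\[
    c\longmapsto\langle u_a,Sv(c)\rangle^L\langle u_{a+t},Sv(c+t)\rangle^L,
\]
a polynomial in $c$ of degree at most $2LD$.
So the rank of $G$ is at most $h=h_{2LD}(B)$, and $h\leq R^2$ by \eqref{dimension}.
By Lemma \ref{rank-lem} and \eqref{parameters}, at least $(\#B)^2/(2h)$ pairs $(a,c)$ have
\[
    G_{ac}^2>\frac1{2h}\geq(\cos15^\circ)^{2L}.
\]
For such a pair, both inner products exceed $\cos15^\circ$ in absolute value.
This proves \eqref{close-pairs}.

\medskip

\noindent{\bf Step 3: shortening the sides of a parallelogram.}

The energy $E(Y)$ is the number of triples $(a,s,t)$ whose four \emph{vertices} $a$, $a+s$, $a+t$, $a+s+t$ lie in $Y$.
Let $E_1$ count those triples with
\[
    a\sim a+s,\qquad a+t\sim a+s+t,
\]
and let $E_2$ count those that satisfy, in addition,
\[
    a\sim a+t,\qquad a+s\sim a+s+t.
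\]
By (i), the differences in $T$ contribute
\begin{equation}
\label{T-esti}
    \sum_{t\in T}d_Y(t)^2\leq N\sum_{t\in T}d_Y(t)=N\sum_{a\in Y}\#\bigl(Y\cap(a+T)\bigr)\leq\Lambda N^2.
\end{equation}
For $t\notin T$, the factor $2h_{2LD}(B)$ in \eqref{close-pairs} is at most $K:=2\Delta R$, by (ii) and \eqref{dimension}.
Take $B=Y\cap(Y-t)$, write $c=a+s$, and sum over $t\notin T$.
Together with \eqref{T-esti}, this gives
\begin{equation}
\label{first}
    E(Y)\leq\Lambda N^2+KE_1.
\end{equation}

Next let $B_s=\{a\in Y\cap(Y-s):a\sim a+s\}$.
A triple $(a,s,t)$ is counted by $E_1$ exactly when $a,a+t\in B_s$, so $E_1=\sum_s(\#B_s)^2$.
The terms with $s\in T$ are bounded by \eqref{T-esti}.
For $s\notin T$, apply \eqref{close-pairs} to $B_s$ with the shift $s$, and write $c=a+t$.
We obtain
\begin{equation}
\label{second}
    E_1\leq\Lambda N^2+KE_2.
\end{equation}

\medskip

\noindent{\bf Step 4: covering and induction.}

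Let $\cN\subset Y$ be a maximal set in which no two distinct points are close.
With $t=0$ and $B=\cN$, only diagonal pairs are counted in \eqref{close-pairs}, so $\#\cN\leq2R^2$.
Let $(a,s,t)$ be counted by $E_2$.
By maximality, $a\sim p$ for some $p\in\cN$.
All four vertices are within $30^\circ$ of $a$, so they lie in $Y_p$.
Therefore
\begin{equation}
\label{third}
    E_2\leq\sum_{p\in\cN}E(Y_p)\leq2R^2\max_{p\in Y}E(Y_p).
\end{equation}

By \eqref{union}, we have $E(A)\leq16E(W)+16E(Y)$.
Inserting \eqref{W-esti} and \eqref{first}--\eqref{third}, and recalling \eqref{ball-size}, we arrive at
\begin{equation}
\label{recurrence}
    E(A)\leq C\Lambda N^2+128\Delta^2R^4\max_{\substack{A'\subset A\\ \#A'\leq12N/D^2}}E(A'),
\end{equation}
where $C=16(2D^6+1+K)$ depends only on $\Delta$ and $\e$.

We now show by induction on $N$ that $E(A)\leq2C\Lambda N^{2+\e}$, the case $N=0$ being trivial.
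Each $A'$ in \eqref{recurrence} inherits (i) and (ii), and it has fewer than $N$ points because \eqref{parameters} forces $12/D^2<1$.
The induction hypothesis and \eqref{parameters} give
\[
    E(A)\leq C\Lambda N^2+128\Delta^2R^4\Big(\frac{12}{D^2}\Big)^{2+\e}\cdot2C\Lambda N^{2+\e}\leq2C\Lambda N^{2+\e}.
    \qedhere
\]
\end{proof}

\begin{remark}
\label{complex-rem}
The same argument proves Theorem \ref{main-thm} in $\mathbb C^3$, with $F$ irreducible over $\mathbb C$ and $\Lambda_F$ defined by complex lines.
Take all polynomials, spans and dimensions over $\mathbb C$, and use the Hermitian inner product, linear in the second variable.
Then $\rho$ is the Fubini--Study distance, the matrix $G$ is Hermitian, and $G_{ac}^2$ is replaced by $|G_{ac}|^2$.
\end{remark}

\end{document}
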